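\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[nohead,margin=1.0in]{geometry}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hess}{\operatorname{Hess}}

\title{Recovering a Riemannian Manifold or a Potential from Boundary Spectral Data with Infinitely Many Modes Missing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gel'fand's inverse problem asks to recover a Riemannian manifold from its Dirichlet eigenvalues and the normal
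derivatives of its eigenfunctions. It has been known since the 1990s that finitely many of these data may be
omitted. We prove that any set of density zero may be omitted. In every dimension $n\ge2$, data of upper density one
on an arbitrary open part of the boundary determine the manifold up to isometry. No geometric condition is imposed,
and the norming constants are needed only up to subexponential factors. Data of density $\frac12$ do not determine
even the topology. A potential in a Euclidean domain is also determined by data of upper density one on the whole
boundary, without any norming constants, whereas this fails on a flat cylinder. As a consequence, one passive flux
measurement for a diffusion or subdiffusion equation with unknown initial data and source determines the order and
the potential, provided that almost all modes are present in the unknown state. The analysis combines time
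analyticity, a dimension count for exponentially localized waves, and a Carleman estimate for the heat operator.
\end{abstract}

\section{Introduction}
We study an inverse spectral problem in which infinitely many data are absent, together with the diffusion problem
that produces such data. Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\geq2$ with
nonempty boundary, and let $\Gamma\subset\partial M$ be open and nonempty. Let $A$ be the Dirichlet realization of
$-\Delta_g+q$, where $q\in C(M)$ and $q\ge0$. For $\alpha\in(0,1]$, consider
\begin{equation}\label{eqn:fde}
\left\{\begin{aligned}
\partial_t^\alpha u-\Delta_gu+qu&=F&&\mbox{in }M\times(0,\infty),\\
u&=0&&\mbox{on }\partial M\times(0,\infty),\\
u(0)&=u_0&&\mbox{in }M,
\end{aligned}\right.
\end{equation}
where $u_0,F\in L^2(M)$ are unknown. Here
$\partial_t^\alpha u(t)=\Gamma(1-\alpha)^{-1}\int_0^t(t-s)^{-\alpha}u'(s)\,\d s$ for $\alpha<1$, and
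$\partial_t^1=\partial_t$. The \emph{boundary spectral data} of $A$ are the eigenvalues $\lambda_k$ and the traces
$\partial_\nu\varphi_k|_\Gamma$ of an orthonormal basis of eigenfunctions.

Complete spectral data are seldom available. For the one-dimensional version of \eqref{eqn:fde}, Jin and Zhou
\cite{JZ} showed what can be read off from a freely evolving solution. Its boundary trace continues analytically from
any time window. The poles and residues of the Laplace transform then give the order $\alpha$ and unnormalized
spectral data for those modes that happen to be present in the unknown state. In one dimension the loss of a single
mode destroys uniqueness, so they go on to apply a delayed boundary excitation, which supplies all the modes. We keep
the first of these two steps, and ask how many modes one can do without when $n\ge2$.

Our answer is that every set of density zero is dispensable. Theorem \ref{thm:manifold} and corollary
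\ref{cor:labels} show that, for $q=0$, boundary spectral data of upper density one on $\Gamma$ determine $(M,g)$.
Thus $o(r^n)$ of the roughly $r^n$ modes with $\lambda_k\le r^2$ may be unknown, and this bound is needed only along
one sequence $r\to\infty$. Theorem \ref{thm:potential} is the corresponding result for a potential in a Euclidean
domain. Examples \ref{exam:half} and \ref{exam:cyl} show that density $\frac12$ is not enough for the manifold, and that density
one is not enough for a potential on a general manifold. Theorem \ref{thm:passive} applies these results to
\eqref{eqn:fde} with no excitation at all. The main new step is proposition \ref{prop:volume}, which recovers the
volumes of domains of influence by counting the combinations of known modes that are exponentially quiet on $\Gamma$.

We now compare with earlier work. With complete data, the potential was recovered by Nachman, Sylvester and Uhlmann
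\cite{NSU} and Novikov \cite{Nov}, and the manifold by Belishev and Kurylev \cite{BK}, using Tataru's unique
continuation theorem \cite{Tat}; see \cite{KKL}. Finitely many data may be omitted. This is due to Isozaki
\cite{Iso} for the potential, and to Katchalov and Kurylev \cite{KK} for the manifold and arbitrary $\Gamma$. For the
potential it is also enough that the two sequences of data be asymptotically close \cite{CS,KKS}, but this
constrains all high modes. Feizmohammadi and Krupchyk \cite{FK} recover a potential on a known closed manifold from
unnormalized interior data, with applications to passive imaging. They admit certain sparse infinite sets of omitted
modes, under geometric conditions on the observation set. Unknown norming constants also occur when sources and
receivers are disjoint. That problem was solved under lower bounds for eigenfunctions in \cite{LO,LNOY}, and Ylinen
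\cite{Yli} recently obtained a sharp spectral threshold and counterexamples on closed manifolds. In the disjoint data
problem, however, every eigenvalue is visible. To our knowledge, it has remained open whether a general manifold is
determined when an arbitrary set of modes of density zero is omitted, and likewise for a potential.

Several tools are borrowed. The use of volumes of domains of influence goes back to Oksanen \cite{Oks}. The
continuation of an isometry from ball to ball follows the scheme of \cite{KK,LO}. The comparison of a dimension with
a Hilbert--Schmidt norm is in the spirit of Landau \cite{Lan}.

Section \ref{sec:direct} identifies the spectral information carried by a solution of \eqref{eqn:fde}, and states a
propagation estimate that is proved in the appendix. Section \ref{sec:unique} contains the examples and the uniqueness
theorems. We write $M^\circ$ for the interior of $M$, $d$ for its distance, $\nu$ for the outer unit normal, and
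$\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product. The constants $c,C>0$ may change from line to
line. A tilde marks the objects of a second problem of the same kind.

\section{The direct problem}\label{sec:direct}
\subsection{Preliminaries}
Let $\Pi_\lambda$ be the projection onto the eigenspace of $A$ with eigenvalue $\lambda$. Put
$P_r=\sum_{\lambda\le r^2}\Pi_\lambda$, and let $N(r)$ be the rank of $P_r$. We use Weyl's law and, for $q=0$, its
local form: for every measurable $X\subset M$,
\begin{equation}\label{eqn:weyl}
N(r)=(c_n\Vol M+o(1))r^n,\qquad \|1_XP_r\|_{\rm HS}^2=(c_n\Vol X+o(1))r^n,
\end{equation}
where $c_n>0$ depends only on $n$. Both follow from the diagonal heat kernel asymptotics and Karamata's theorem. We also use
elliptic unique continuation: a solution of $(-\Delta_g+q-\lambda)w=0$ in a connected open set is zero if it vanishes
on an open subset, or has zero Cauchy data on an open part of the boundary.

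When two problems are compared, $\Gamma$ is identified with a subset of $\partial\tilde M$ through a diffeomorphism
defined near $\overline\Gamma$. Each normal derivative is taken in its own metric. A \emph{common system} is a family
$(\lambda_k,\varphi_k,\tilde\varphi_k)_{k\in K}$ such that the $\varphi_k$ are nonzero and mutually orthogonal, so are
the $\tilde\varphi_k$, and
\begin{equation*}
A\varphi_k=\lambda_k\varphi_k,\qquad \tilde A\tilde\varphi_k=\lambda_k\tilde\varphi_k,\qquad
\partial_\nu\varphi_k=\partial_\nu\tilde\varphi_k\ \mbox{ on }\Gamma.
\end{equation*}
Let $N_K(r)=\#\{k\in K:\lambda_k\le r^2\}$. The system has \emph{upper density one for $A$} if
$\limsup_{r\to\infty}N_K(r)/N(r)=1$, and similarly for $\tilde A$. It is \emph{balanced} if
\begin{equation}\label{eqn:bal}
\log\big(\|\tilde\varphi_k\|/\|\varphi_k\|\big)=o(\lambda_k^{1/2})\quad\mbox{as }\lambda_k\to\infty.
\end{equation}
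Systems of normalized eigenfunctions are balanced.

\subsection{The spectral content of the flux}
Put $v=u_0-A^{-1}F$. With the Mittag-Leffler function $E_{\alpha,1}$, the solution of \eqref{eqn:fde} is
$u(t)=A^{-1}F+E_{\alpha,1}(-t^\alpha A)v$; see \cite{SY}. We observe the flux $J(t)=\partial_\nu u(t)|_\Gamma$, and
call $\Sigma=\{\lambda:\Pi_\lambda v\ne0\}$ the set of \emph{visible} eigenvalues. The next result is the argument of
\cite[Theorem 3.1]{JZ}, carried over to the present setting.

\begin{proposition}\label{prop:flux}
Suppose that $v\neq0$ and $J=\tilde J$ on an interval $(T_1,T_2)$, $0\le T_1<T_2$. Then $\alpha=\tilde\alpha$,
$\Sigma=\tilde\Sigma$, and $(\lambda,\Pi_\lambda v,\tilde\Pi_\lambda\tilde v)_{\lambda\in\Sigma}$ is a common system.
\end{proposition}
\begin{proof}
In a sector around the positive $t$-axis we have $|E_{\alpha,1}(-\lambda t^\alpha)|\le C(1+\lambda|t|^\alpha)^{-1}$.
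Hence $\|A^{7/8}E_{\alpha,1}(-t^\alpha A)v\|\le C|t|^{-7\alpha/8}$ there. The normal trace is continuous on
$D(A^{7/8})\subset H^{7/4}(M)$. So $J$ is analytic on $(0,\infty)$ with values in $L^2(\Gamma)$, it is integrable near
$0$, and it has a limit $J_\infty$ at infinity. The Laplace transform of $J-J_\infty$ is $p^{\alpha-1}m(p^\alpha)$,
where
\begin{equation*}
m(z)=\partial_\nu(A+z)^{-1}v|_\Gamma .
\end{equation*}
The function $m$ is meromorphic, with residue $\partial_\nu\Pi_\lambda v|_\Gamma$ at $-\lambda$. By unique
continuation its poles are exactly the points of $-\Sigma$.

By analyticity $J=\tilde J$ for all $t>0$. Hence $p^{\alpha-1}m(p^\alpha)=p^{\tilde\alpha-1}\tilde m(p^{\tilde\alpha})$
for $p>0$, and in particular $\tilde v\ne0$. Suppose that $\beta=\tilde\alpha/\alpha<1$. Then
$m(z)=z^{\beta-1}\tilde m(z^\beta)$ on $\mathbb C\setminus(-\infty,0]$. Let $z\to-\lambda$ from above, with
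$\lambda\in\Sigma$. The left side is unbounded. The right side is bounded, because $z^\beta$ tends to a nonreal
number. This contradiction and symmetry give $\alpha=\tilde\alpha$. Thus $m=\tilde m$, and it remains to compare poles and residues.
\end{proof}

\subsection{Propagation of exponential smallness}\label{ssec:prop}
In this subsection $q=0$. Consider a family of pairs $(t_*,f)$, where $0<t_*\le1$ and $f$ is a finite sum of
eigenfunctions. Assume that for every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all members of the family,
\begin{equation}\label{eqn:growth}
\|\Pi_\lambda f\|\le C_\varepsilon e^{\varepsilon\sqrt\lambda}\quad\mbox{for all }\lambda.
\end{equation}
To each member we attach the function
\begin{equation*}
U(t,s,x)=\big(e^{-tA}\cos(s\sqrt A)f\big)(x),\qquad 0<t\le1,\ s\in\mathbb R,\ x\in M.
\end{equation*}
It satisfies $\partial_tU=\Delta_gU=\partial_s^2U$. Since $2\varepsilon\sqrt\lambda-t\lambda\le\varepsilon^2/t$,
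Weyl's law and elliptic regularity show that each derivative of $U$ is $O(e^{\varepsilon/t})$ for every
$\varepsilon>0$, uniformly in the family. We refer to this as \emph{subexponential growth}.

We write $G\lesssim e^{-c/t}$ on a set if there is $C$, independent of the member, such that $|G|\le Ce^{-c/t}$ on that
set whenever $Ct_*\le t\le1$. We call $G$ \emph{negligible} if this holds for some $c>0$. Suppose that the $L^2$ norm of $U$ over
a neighborhood of a point of $M$ is negligible. Then subexponential growth and interpolation between Sobolev norms
show that $U$ and $\nabla U$ are negligible on a smaller neighborhood. The same holds if the $L^2$ norm is also taken
over the time interval $[t,2t]$.

For $x\in M$, let $\varrho(x)$ be the supremum of all $\tau>0$ such that $U$ is negligible on $[-\tau,\tau]\times O$
for some neighborhood $O$ of $x$ in $M$. For $z\in\partial M$, define $\varrho_\partial(z)$ in the same way, using
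$\partial_\nu U$ and neighborhoods in $\partial M$. The supremum of the empty set is $0$.

\begin{proposition}\label{prop:propagate}
For all $x\in M$ we have $\varrho(x)\ge\varrho(z)-d(x,z)$ if $z\in M^\circ$, and
$\varrho(x)\ge\varrho_\partial(z)-d(x,z)$ if $z\in\partial M$.
\end{proposition}

This is a quantitative form of Tataru's theorem \cite{Tat}, closely related to the estimates of Laurent and
L\'eautaud \cite{LL}. The appendix gives a direct proof of the form that we need.

\section{Uniqueness}\label{sec:unique}
Two examples indicate what can be expected.

\begin{example}\label{exam:half}
Let $M=[0,1]\times(\mathbb R/\mathbb Z)$ be the flat cylinder. Let $\tilde M$ be the flat M\"obius band obtained from
$[0,1]\times\mathbb R$ by identifying $(x,y)$ with $(1-x,y+1)$, and let $\Gamma=\{0\}\times(0,\frac12)$. For odd $j$,
the functions $\sin(j\pi x)\cos(2\pi my)$ and $\sin(j\pi x)\sin(2\pi my)$ are Dirichlet eigenfunctions on both
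surfaces, with the same norms. So $M$ and $\tilde M$ share half of their normalized data, but they are not
homeomorphic. Products with a flat torus give examples in all dimensions.
\end{example}

\begin{example}\label{exam:cyl}
Let $e_j=\sqrt2\sin(j\pi x)$, $\theta(x)=1+\int_0^xe_1^2$ and $Q=-2(\log\theta)''\not\equiv0$. By the classical
isospectral deformation {\rm\cite{PT}}, the functions $\tilde e_j=e_j-\theta^{-1}e_1\int_0^xe_1e_j$, $j\ge2$, are
orthonormal Dirichlet eigenfunctions of $-\partial_x^2+Q$ with eigenvalues $j^2\pi^2$. They satisfy $\tilde e_j'=e_j'$
at $0$ and $1$. On $M=[0,1]\times\mathbb T^{n-1}$, take a large constant $q$ and $\tilde q=q+Q(x)$. These potentials
have the same normalized data on all of $\partial M$, apart from the modes with $j=1$. Only $O(r^{n-1})$ such modes lie below $r^2$.
\end{example}

\subsection{Recovery of the manifold}
\begin{theorem}\label{thm:manifold}
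Let $q=\tilde q=0$. Suppose that there is a balanced common system with upper density one for $A$ and for $\tilde A$.
Then there is an isometry $\Phi:M\to\tilde M$ such that $\Phi|_\Gamma=\mathrm{id}$ and
$\varphi_k=\tilde\varphi_k\circ\Phi$ for all $k\in K$.
\end{theorem}

Call a pair $(z,z')\in M\times\tilde M$ \emph{linked} in either of two cases. The first is $z=z'\in\Gamma$. The second is that
$z$ and $z'$ are interior points, and there is an isometry $\Psi$ between neighborhoods of them such that $\Psi(z)=z'$ and
$\varphi_k=\tilde\varphi_k\circ\Psi$ for all $k\in K$. The proof rests on the following identity.

\begin{proposition}\label{prop:volume}
Under the assumptions of theorem \ref{thm:manifold}, let $(z_i,z_i')$ be linked and let $\tau_i\in\mathbb R$,
$i=1,\dots,m$. Then the sets
\begin{equation*}
X=\{y\in M:d(y,z_i)>\tau_i\mbox{ for all }i\},\qquad
\tilde X=\{y\in\tilde M:\tilde d(y,z_i')>\tau_i\mbox{ for all }i\}
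\end{equation*}
have the same volume.
\end{proposition}
\begin{proof}
By symmetry it suffices to prove $\Vol D\le\Vol\tilde X$ for every smooth nonempty open set $D\Subset X\cap M^\circ$.

Let $H_r$ be the span of the $\varphi_k$ with $\lambda_k\le r^2$, and define a linear map $T$ by
$T\varphi_k=\tilde\varphi_k$. It intertwines $A$ and $\tilde A$. By \eqref{eqn:bal} and orthogonality, it changes the
norm of an eigenfunction by a factor between $C_\varepsilon^{-1}e^{-\varepsilon\sqrt\lambda}$ and
$C_\varepsilon e^{\varepsilon\sqrt\lambda}$, for every $\varepsilon>0$. In particular,
\begin{equation}\label{eqn:T}
e^{-o(r)}\|f\|\le\|Tf\|\le e^{o(r)}\|f\|\quad\mbox{uniformly for }f\in H_r.
\end{equation}
Call $f\in L^2(D)$, extended by zero, \emph{$r$-admissible} if $P_rf\in H_r$. This imposes at most $N(r)-N_K(r)$
linear conditions on $f$.

\smallskip\noindent\emph{Step 1: admissible functions are carried into $\tilde X$.}
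Let $r\ge1$, and let $f$ range over the $r$-admissible functions with $\|f\|\le1$. The pairs $(1/r,P_rf)$ form a
family on $M$, and the pairs $(1/r,TP_rf)$ form a family on $\tilde M$. Both satisfy \eqref{eqn:growth}. Let $U$ and
$\tilde U$ be the attached functions. With $G_t(s)=(4\pi t)^{-1/2}e^{-s^2/4t}$, we have
\begin{equation*}
U(t,s)=\int_{\mathbb R}G_t(s-s')\cos(s'\sqrt A)f\,\d s'-e^{-tA}\cos(s\sqrt A)(1-P_r)f .
\end{equation*}
For $t\ge1/r$ the last term has norm at most $e^{-tr^2}\le e^{-1/t}$. Let $0<\tau<d(z_i,D)$. Choose $\delta>0$ and a
neighborhood $O$ of $z_i$ with $d(O,D)>\tau+\delta$. By finite speed of propagation, $\cos(s'\sqrt A)f$ vanishes on $O$ for
$|s'|\le\tau+\delta$. So for $|s|\le\tau$ the integral has norm at most $e^{-\delta^2/4t}$ in $L^2(O)$. Thus $U$ and
$\nabla U$ are negligible near $z_i$ for $|s|\le\tau$.

If $z_i\in\Gamma$, then $\partial_\nu\tilde U=\partial_\nu U$ near $z_i$. Otherwise $\tilde U\circ\Psi=U$ near $z_i$.
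In either case proposition \ref{prop:propagate} on $\tilde M$ yields
\begin{equation*}
\tilde\varrho(y)\ge d(z_i,D)-\tilde d(y,z_i'),\qquad y\in\tilde M,\quad i=1,\dots,m.
\end{equation*}
Since $d(z_i,D)>\tau_i$, we have $\tilde\varrho>0$ on the compact set $\tilde M\setminus\tilde X$. Hence
$\tilde U(t,0,\cdot)$ is negligible there. Taking $t=C_0/r$ with $C_0$ large, we obtain $c_0>0$ such that
\begin{equation}\label{eqn:out}
\|\tilde f\|_{L^2(\tilde M\setminus\tilde X)}\le Ce^{-c_0r}\|f\|,\qquad\mbox{where }\tilde f:=e^{-C_0\tilde A/r}\,TP_rf,
\end{equation}
for all large $r$ and all $r$-admissible $f$.

\smallskip\noindent\emph{Step 2: there are many admissible functions of low frequency.}
Fix $\varepsilon\in(0,\frac12)$ with $C_0\varepsilon^2<c_0$. From now on $r\to\infty$ along a sequence for which
$N(r)-N_K(r)=o(r^n)$. Take the span of the Dirichlet eigenfunctions of $D$ with eigenvalues at most $\varepsilon^2r^2$,
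and let $V_r$ be its subspace of $r$-admissible elements. By Weyl's law on $D$,
\begin{equation}\label{eqn:dim}
\dim V_r=(c_n\Vol D+o(1))(\varepsilon r)^n.
\end{equation}
Each $f\in V_r$ lies in $H_0^1(M)$ and satisfies $\|A^{1/2}f\|\le\varepsilon r\|f\|$. Jensen's inequality for the
spectral measure of $f$ gives $\|e^{-C_0A/r}f\|\ge e^{-C_0\varepsilon^2r}\|f\|$. The part of $e^{-C_0A/r}f$ outside the range of
$P_r$ has norm at most $e^{-C_0r}\|f\|$. So \eqref{eqn:T} gives
\begin{equation}\label{eqn:low}
\|\tilde f\|\ge e^{-C_0\varepsilon^2r-o(r)}\|f\|.
\end{equation}
For $r'=(1+\varepsilon)\varepsilon r$, it also gives
\begin{equation}\label{eqn:tail}
\|(1-\tilde P_{r'})\tilde f\|\le e^{-C_0(1+\varepsilon)^2\varepsilon^2r+o(r)}\|f\|.
\end{equation}

\smallskip\noindent\emph{Step 3: counting.}
By \eqref{eqn:low}, the space $Z_r=\{\tilde f:f\in V_r\}$ has the same dimension as $V_r$. By \eqref{eqn:out},
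\eqref{eqn:low} and \eqref{eqn:tail}, we have $\|\tilde f-1_{\tilde X}\tilde P_{r'}\tilde f\|=o(1)\|\tilde f\|$
uniformly on $Z_r$. Summing over an orthonormal basis of $Z_r$ and using \eqref{eqn:weyl}, we get
\begin{equation*}
(1-o(1))\dim V_r\le\|1_{\tilde X}\tilde P_{r'}\|_{\rm HS}^2=(c_n\Vol\tilde X+o(1))(1+\varepsilon)^n(\varepsilon r)^n .
\end{equation*}
With \eqref{eqn:dim}, this shows $\Vol D\le(1+\varepsilon)^n\Vol\tilde X$. Finally let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:manifold}]
We embed $M$ and $\tilde M$ in closed Riemannian manifolds of dimension $n$. Injectivity radii refer to these extensions.

\smallskip\noindent\emph{Step 1: distance functions.}
By proposition \ref{prop:volume}, the maps $y\mapsto(d(y,z_i))_{i\le m}$ and $y\mapsto(\tilde d(y,z_i'))_{i\le m}$
push the two volume measures forward to the same measure on $\mathbb R^m$. The support of this measure is the image of either map.
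By compactness of $\tilde M$ and the finite intersection property, for each $y\in M$ there is $y'\in\tilde M$ such that
\begin{equation}\label{eqn:match}
\tilde d(y',z')=d(y,z)\quad\mbox{for all linked pairs }(z,z').
\end{equation}
Let $\Omega$ be the open set of points of $M^\circ$ that occur in a linked pair. Taking $y=z$ in \eqref{eqn:match}
shows that $z'=:\Phi(z)$ is determined by $z$, and that $\Phi$ preserves distances on $\Omega\cup\Gamma$. Moreover,
closed balls of equal radius about $z$ and $\Phi(z)$ have equal volume, by the case $m=1$.

We shall use the following observation twice. Let $\Psi$ be a local diffeomorphism near $y$ with
$\tilde d(\Psi(\cdot),w')=d(\cdot,w)$ for a collection of pairs $(w,w')$. Assume that both distance functions are smooth at
the points concerned, and that the differentials of $d(\cdot,w)$ at $y$ fill an open part of the unit cosphere. Then
$g=\Psi^*\tilde g$ at $y$. Indeed, the dual quadratic forms agree on an open cone.

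\smallskip\noindent\emph{Step 2: $\Omega$ is not empty.}
Let $\Gamma_0\Subset\Gamma$ be open and connected. Let $y(z,s)$ and $\tilde y(z,s)$, $z\in\Gamma_0$, $0\le s<s_0$, be
boundary normal coordinates. Take $s_0$ below the collar widths and injectivity radii, and so small that, in both
manifolds, all boundary points within distance $2s_0$ of $\Gamma_0$ lie in $\Gamma$.

For $y=y(z,s)$ with $s>0$, the point $y'$ in \eqref{eqn:match} has distance $s$ from $z$ and distance at least $s$
from every point of $\Gamma$. So $z$ is a nearest boundary point to $y'$, and $y'=\tilde y(z,s)$. Define
$\Psi(y(z,s))=\tilde y(z,s)$. For $w\in\Gamma$ near $z$, the shortest geodesics from $y$ and $\Psi(y)$ to $w$ are close
to the normal ones and meet the boundary only at $w$, transversally. Every geodesic from $y$ with direction close to the
normal one arises in this way. The observation therefore applies, and $\Psi$ is an isometry. Now
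$\tilde\varphi_k\circ\Psi-\varphi_k$ solves $(\Delta_g+\lambda_k)w=0$ in the collar and has zero Cauchy data on
$\Gamma_0$. So it vanishes, and the interior of the collar lies in $\Omega$.

\smallskip\noindent\emph{Step 3: continuation over a ball.}
Let $z\in\Omega$. Let $3s_0$ be smaller than both injectivity radii and than the distances from $z$ and $\Phi(z)$ to
the respective boundaries. On $B(z,s_0)$ put $\Psi=\widetilde{\exp}_{\Phi(z)}\circ\d\Phi_z\circ\exp_z^{-1}$. This map
agrees with $\Phi$ near $z$.

Let $y=\exp_z(s\xi)$ with $|\xi|=1$ and $0<s<s_0$. For small $s_1>0$, the point $z_1=\exp_z(s_1\xi)$ lies in $\Omega$.
By \eqref{eqn:match}, $\tilde d(y',\Phi(z))=s$ and $\tilde d(y',\Phi(z_1))=s-s_1$. So $\Phi(z_1)$ lies on the shortest
geodesic from $\Phi(z)$ to $y'$, and hence $y'=\Psi(y)$. The observation, with $w$ near $z$, shows that $\Psi$ is an
isometry. By unique continuation $\tilde\varphi_k\circ\Psi=\varphi_k$ in the ball. Thus $B(z,s_0)\subset\Omega$.

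\smallskip\noindent\emph{Step 4: conclusion.}
Let $x\in M^\circ$ be the limit of points $x_j\in\Omega$. Then $\Phi(x_j)$ converges to some $x'\in\tilde M$, and the equality of
volumes of balls gives $\Vol B(x,s)\le\Vol\tilde B(x',s)$ for all $s>0$. A small ball about a boundary point has
asymptotically half the Euclidean volume, so $x'$ is an interior point. Therefore step 3 applies to all $x_j$, $j$
large, with the same $s_0$, and $x\in\Omega$.

Since $M^\circ$ is connected, $\Omega=M^\circ$. By symmetry $\Phi(\Omega)=\tilde M^\circ$. The isometry $\Phi$ extends
to the completions $M$ and $\tilde M$. The extension is the identity on $\Gamma$, since $\Phi$ preserves distances on
$M^\circ\cup\Gamma$. In boundary normal coordinates it has the form $(z,s)\mapsto(\Phi(z),s)$, so it is smooth up to
the boundary.
\end{proof}

In the classical formulation of the problem, the result reads as follows.

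\begin{corollary}\label{cor:labels}
Let $(\lambda_k,\varphi_k)_{k\ge1}$ and $(\tilde\lambda_k,\tilde\varphi_k)_{k\ge1}$ be orthonormal bases of Dirichlet
eigenpairs of $M$ and $\tilde M$, in increasing order. Let $K\subset\mathbb N$ satisfy
$\limsup_{m\to\infty}\#(K\cap[1,m])/m=1$. If $\lambda_k=\tilde\lambda_k$ and
$\partial_\nu\varphi_k=\partial_\nu\tilde\varphi_k$ on $\Gamma$ for all $k\in K$, then there is an isometry from $M$ onto
$\tilde M$ that fixes $\Gamma$.
\end{corollary}
\begin{proof}
By Weyl's law $N(\lambda_m^{1/2})/m\to1$, and $N_K(\lambda_m^{1/2})\ge\#(K\cap[1,m])$. The same holds on $\tilde M$.
So theorem \ref{thm:manifold} applies.
\end{proof}

\subsection{Recovery of the potential}
In this subsection $M=\tilde M$ is the closure of a smooth bounded domain in $\mathbb R^n$, the metric is Euclidean,
and $\Gamma=\partial M$. Functions on $M$ are extended by zero.

\begin{theorem}\label{thm:potential}
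If there is a common system with upper density one for $A$, then $q=\tilde q$.
\end{theorem}

No condition is placed on the norms of the eigenfunctions. Put $Q=\tilde q-q$. For $x\in M^\circ$ and $\xi\ne0$, let
$(t_-,t_+)$ be the maximal interval containing $0$ on which $x+s\xi\in M^\circ$. Let $\mathcal T$ be the open set of
those $(x,\xi)$ for which this chord meets $\partial M$ transversally at both ends. The function
\begin{equation*}
IQ(x,\xi)=\int_{t_-}^{t_+}Q(x+s\xi)\,\d s
\end{equation*}
is continuous on $\mathcal T$. We use the semiclassical Weyl quantization $\Op=\Op_h$ and semiclassical measures as in
\cite[Chapters 4 and 5]{Zw}.

\begin{proposition}\label{prop:chord}
Take a sequence from a common system with $\|\varphi_k\|=1$ and $h=\lambda_k^{-1/2}\to0$. If $\varphi_k$ has the
semiclassical measure $\mu$, then $IQ=0$ on $\mathcal T\cap\supp\mu$.
\end{proposition}
\begin{proof}
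We drop the index $k$. The function $w=\tilde\varphi-\varphi$ lies in $H^2(\mathbb R^n)$, is supported in $M$, and solves
$(-\Delta-\lambda)w=-Q\varphi-\tilde qw$. Rellich's identity
\begin{equation*}
\operatorname{Re}\big((-\Delta-\lambda)w,\,2x\cdot\nabla w+(n-1)w\big)=\|\nabla w\|^2+\lambda\|w\|^2
\end{equation*}
gives $\|w\|\le Ch\|Q\varphi+\tilde qw\|$. Hence $\|w\|\le Ch$ for small $h$.

Put $P=-h^2\Delta-1$ and $S(s)=e^{-isP/2h}$ on $\mathbb R^n$. For a real $a\in C_c^\infty(\mathcal T)$, set
$f=\Op(a)\varphi$ and $a_s(x,\xi)=a(x-s\xi,\xi)$. Egorov's identity $S(s)\Op(a)=\Op(a_s)S(s)$ is exact. Since
$P(w/h)=-hQ\varphi+O(h^2)$ in $L^2$,
\begin{equation*}
\frac{\d}{\d s}\big(w/h,S(s)f\big)=-\frac i2\big(Q\varphi,S(s)f\big)+O(h).
\end{equation*}
Take $a$ supported in a small neighborhood of a given point of $\mathcal T$. By transversality there are constants
$s_\pm$ such that, on $\supp a$, we have $s_-<t_-<t_+<s_+$ and $x+s\xi\notin M$ for $s\in[s_-,t_-)\cup(t_+,s_+]$. Then
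$S(s_\pm)f\to0$ in $L^2(M)$, and so
\begin{equation}\label{eqn:orth}
\int_{s_-}^{s_+}\big(Q\varphi,S(s)f\big)\,\d s\to0.
\end{equation}

Let $\chi\in C_c^\infty(M^\circ)$ and $\zeta\in C_c^\infty(\mathbb R^n)$ have values in $[0,1]$, with $1-\chi\le\zeta$
on $M$ and $\zeta$ supported within distance $\eta$ of $\partial M$. By Egorov's identity,
\begin{equation}\label{eqn:edge}
\limsup_{h\to0}\big|\big((1-\chi)Q\varphi,S(s)f\big)\big|^2\le\|Q\|_\infty^2\int\zeta(x+s\xi)^2a^2\,\d\mu.
\end{equation}
We claim that, for each $s\in[s_-,s_+]$,
\begin{equation}\label{eqn:bulk}
\big(\chi Q\varphi,S(s)f\big)\to\int(\chi Q)(x+s\xi)\,a\,\d\mu.
\end{equation}
By a partition of unity, we may assume that on $\supp a$ either $x+s\xi\notin\supp\chi$ throughout, or $t_-<s<t_+$
throughout. In the first case both sides of \eqref{eqn:bulk} are zero in the limit. In the second, $a_\sigma$ is supported over
$M^\circ$ for all $\sigma$ between $0$ and $s$. Now $P\varphi$ is the sum of $-h^2q\varphi$ and a distribution that is supported
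on $\partial M$ and bounded in the semiclassical $H^{-1}$ norm. Hence
\begin{equation*}
\frac{\d}{\d\sigma}S(-\sigma)\Op(a_\sigma)\varphi=\frac i{2h}S(-\sigma)\Op(a_\sigma)P\varphi=O(h),
\end{equation*}
and so $S(s)f=\Op(a_s)\varphi+O(h)$. Taking norms shows that $\int a_s^2\,\d\mu=\int a^2\,\d\mu$ for all such $a$, so $\mu$ is
invariant along segments in $M^\circ$. The left side of \eqref{eqn:bulk} tends to $\int\chi Q\,a_s\,\d\mu$, and the claim follows.

Insert \eqref{eqn:edge} and \eqref{eqn:bulk} into \eqref{eqn:orth}, and let $\eta\to0$. Each ray from $\supp a$ meets
$\partial M$ only twice for $s\in[s_-,s_+]$. So dominated convergence gives $\int a\,IQ\,\d\mu=0$. Since $a$ is
arbitrary and $IQ$ is continuous, the assertion follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:potential}]
Normalize the $\varphi_k$ and complete them to an orthonormal basis of eigenfunctions. Let $O\subset M^\circ$ and
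$\Theta\subset\mathbb S^{n-1}$ be open, with $O\times\Theta\subset\mathcal T$. Choose real nonzero functions
$\chi\in C_c^\infty(O)$ and $b\in C_c^\infty(\{\xi:\xi/|\xi|\in\Theta,\ \frac14<|\xi|<\frac12\})$, and put
$B=b(-i\nabla/r)\chi$. The operator $B$ is bounded uniformly in $r$, and
\begin{equation*}
\|B\|_{\rm HS}^2=c_1r^n\quad(c_1>0),\qquad \|AB^*\|_{\rm HS}\le(\tfrac14+o(1))r^2\|B\|_{\rm HS}.
\end{equation*}
Thus the basis functions with $\lambda>r^2$ contribute at most $(\frac1{16}+o(1))c_1r^n$ to $\|B\|_{\rm HS}^2$. Along a
suitable sequence $r\to\infty$, those with $\lambda\le r^2$ that are not in the common system contribute $o(r^n)$. Since
$N(r)\le Cr^n$, some $k\in K$ with $\lambda_k\le r^2$ satisfies $\|B\varphi_k\|\ge c$.

We also have $\|B\varphi_k\|\le Cr^{-1}\|\varphi_k\|_{H^1}$, so $\lambda_k\ge cr^2$. Pass to a subsequence for which
$\lambda_k^{1/2}/r\to\vartheta>0$ and $\varphi_k$ has a semiclassical measure $\mu$. Then
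$\int\chi(x)^2b(\vartheta\xi)^2\,\d\mu>0$. By proposition \ref{prop:chord} and homogeneity in $\xi$, the function $IQ$ vanishes
somewhere in $O\times\Theta$. Hence $IQ=0$ on $\mathcal T$, by continuity.

By Sard's theorem, almost every line in a given direction meets $\partial M$ only transversally. So the X-ray transform of
$Q$ vanishes almost everywhere in each direction, and $Q=0$ by the Fourier slice theorem.
\end{proof}

\begin{remark}
The proof shows that a single sequence of common modes, however sparse, is enough if its semiclassical measure has
full support in $M^\circ\times\mathbb S^{n-1}$.
\end{remark}

\subsection{One passive measurement}
We return to \eqref{eqn:fde}. Call the state $v=u_0-A^{-1}F$ \emph{rich} if
\begin{equation*}
\limsup_{r\to\infty}\frac{\#\{\lambda\in\Sigma:\lambda\le r^2\}}{N(r)}=1 .
\end{equation*}
The spectrum is simple for generic potentials and for generic metrics \cite{Uhl}. In that case, richness only requires the
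Fourier coefficients of $v$ to be nonzero on a set of indices of upper density one.

\begin{theorem}\label{thm:passive}
Suppose that $v$ is rich and that $J=\tilde J$ on some interval $(T_1,T_2)$. Then $\alpha=\tilde\alpha$, and the following hold.
\begin{itemize}
\item[{\rm(i)}] If $M=\tilde M$ is a Euclidean domain and $\Gamma=\partial M$, then $q=\tilde q$ and $v=\tilde v$.
\item[{\rm(ii)}] Suppose that $q=\tilde q=0$, that $\tilde v$ is also rich, and that on both manifolds all eigenfunctions satisfy
\begin{equation}\label{eqn:lower}
\|\varphi\|\le C_\varepsilon e^{\varepsilon\sqrt\lambda}\|\partial_\nu\varphi\|_{L^2(\Gamma)}\quad\mbox{for every }\varepsilon>0.
\end{equation}
Then there is an isometry $\Phi:M\to\tilde M$ that fixes $\Gamma$, and $v=\tilde v\circ\Phi$.
\end{itemize}
In both cases, either one of $u_0$ and $F$ is determined once the other is given.
\end{theorem}
\begin{proof}
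Proposition \ref{prop:flux} gives $\alpha=\tilde\alpha$ and a common system with upper density one for $A$. In case (i),
theorem \ref{thm:potential} gives $q=\tilde q$. Then $\Pi_\lambda(v-\tilde v)$ has zero Cauchy data, so it vanishes for
every $\lambda$. In case (ii), the system also has upper density one for $\tilde A$. It is balanced, by
\eqref{eqn:lower} and the trace bound $\|\partial_\nu\varphi\|_{L^2(\Gamma)}\le C\lambda\|\varphi\|$. So theorem
\ref{thm:manifold} applies. The last assertion follows from $v=u_0-A^{-1}F$.
\end{proof}

\begin{remark}
Part {\rm(i)} places no condition on $\tilde q$, $\tilde u_0$ or $\tilde F$ beyond those of the model. Condition
\eqref{eqn:lower} is weaker than the Hassell--Tao bound
$\sqrt\lambda\|\varphi\|\le C\|\partial_\nu\varphi\|_{L^2(\Gamma)}$. That bound holds if $M$ is nontrapping and
$\Gamma=\partial M$, or if the wave equation is exactly controllable from $\Gamma$; see {\rm\cite{HT,LO}}.
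\end{remark}

\section{Concluding remarks}
We have shown that the loss of a set of modes of density zero does not affect uniqueness in Gel'fand's problem for a
manifold, or for a potential in a Euclidean domain. For diffusion and subdiffusion in dimension $n\ge2$, this makes a
boundary excitation unnecessary in the settings of theorem \ref{thm:passive}.

Three questions are not settled here. First, example \ref{exam:half} and theorem \ref{thm:manifold} place the critical
density for manifolds in $[\frac12,1]$, and we do not know its value. Second, example \ref{exam:cyl} loses about
$r^{n-1}$ modes, and one may ask whether a potential on an arbitrary manifold is determined when only $o(r^{n-1})$ are
lost. Third, our argument for the potential uses the whole boundary, and the case of a small set $\Gamma$ needs other tools.

\appendix
\section{Proof of proposition \ref{prop:propagate}}
We use a Carleman weight $\psi/t$ that stays close to the Gaussian weight $(b-d)^2/4t$. The commutator computation
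is the standard one; cf.\ \cite{EKPV}. The sharp distance comes from the following choice of $\psi$.

\begin{lemma}\label{lem:weight}
Let $0<\ell_0<b$ and $L>0$. There exist $\ell_2\in(\ell_0,b)$ and $\psi\in C^\infty[0,\ell_2]$, with $\psi(\ell_0)=0$
and $\psi(0)<b^2/4$, such that $p=-\psi'$ and $E=p^2-\psi$ satisfy
\begin{equation*}
p>0,\qquad E>0,\qquad\psi''>0,\qquad E'=-(p^{-1}+L)E.
\end{equation*}
\end{lemma}
\begin{proof}
In the variable $s=\ell_0-\ell$, solve
\begin{equation*}
\dot p=\tfrac12(1+y+Lpy),\qquad\dot y=y\big(L(1-y)-y/p\big),\qquad p(0)=p_0\in(0,1),\quad y(0)=1.
\end{equation*}
For $0\le s\le\ell_0$ we have $0<y\le1$ and $p_0\le p\le(p_0+s)e^{L\ell_0/2}$. So the solution exists on
$[0,\ell_0]$, and also for small negative $s$. Put $\psi=p^2(1-y)$. Differentiation gives $\dot\psi=p$, and $E=p^2y$
satisfies $\dot E=(p^{-1}+L)E$. Also $\psi''=\dot p>0$.

It remains to bound $\psi$ at $\ell=0$. From $\frac{\d}{\d s}y^{-1}\ge p^{-1}-Ly^{-1}$ we get
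\begin{equation*}
y(s)^{-1}\ge e^{-L\ell_0}\int_0^s\frac{\d s'}{p(s')}\ge c\log(1+s/p_0).
\end{equation*}
Thus $y(s)\to0$ for every $s>0$ as $p_0\to0$. By dominated convergence, $p|_{s=\ell_0}\to\ell_0/2<b/2$. Since
$\psi\le p^2$, a small $p_0$ completes the proof.
\end{proof}

Let $\hat M$ be a closed extension of $M$, with balls $\hat B$. We keep the notation of section \ref{ssec:prop}, and write
$u=U(\cdot,s,\cdot)$. In the next lemma $s$ ranges over an interval, and all bounds are uniform in $s$.

\begin{lemma}\label{lem:local}
Let $z\in\hat M\setminus\partial M$, and let $\rho$ be the distance from $z$ in $\hat M$. Let $0<a<b$, with $b$ smaller
than the injectivity radius. Assume that
\begin{itemize}
\item[{\rm(i)}] $|u|+|\nabla u|\lesssim e^{-b^2/4t}$ on $M\cap\hat B(z,\delta)$ for some $\delta\in(0,a)$;
\item[{\rm(ii)}] on $\partial M\cap\hat B(z,b)$, either $\partial_\nu\rho\ge0$, or $\partial_\nu u\lesssim e^{-b^2/4t}$.
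\end{itemize}
Then $u$ is negligible on $M\cap\hat B(z,a)$.
\end{lemma}
\begin{proof}
Choose $\kappa\ge0$ with $\Hess\rho\le\kappa g$ on $\{\delta/4\le\rho\le b\}$, and fix $a<a'<\ell_0<b$. Take $\psi$ from
lemma \ref{lem:weight} with $L=2\kappa+1$. For $\sigma\in[0,\ell_0]$, put $\psi_\sigma=\psi(\rho+\sigma)$ on
$M_\sigma=M\cap\{\delta/4\le\rho\le\ell_2-\sigma\}$. The functions $p$ and $E$ are also evaluated at $\rho+\sigma$.
For $\eta,t_1>0$, set
\begin{equation*}
W=\frac{\psi_\sigma}t-\beta(t),\qquad\beta(t)=2\eta\Big(\frac1t-\frac1{t+4t_1}\Big).
\end{equation*}
Then $\beta\ge0$, $0\le-\beta'\le2\eta t^{-2}$ and $0\le\beta''\le4\eta t^{-3}$.

\smallskip\noindent\emph{Step 1: the Carleman estimate.}
We claim that for small $\eta$ and $t_0$, chosen independently of $\sigma$ and $t_1$,
\begin{equation}\label{eqn:carleman}
c\iint e^{2W}v^2\le\iint e^{2W}|(\partial_t-\Delta_g)v|^2+2\int\!\!\int_{\partial M}(\partial_\nu W)_+e^{2W}|\partial_\nu v|^2
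\end{equation}
for all real smooth $v$ that vanish on $\partial M$ and have compact support in $(0,t_0)\times M_\sigma$.

Put $w=e^Wv$ and $V=\partial_tW+|\nabla W|^2=Et^{-2}-\beta'$. Then $e^W(\partial_t-\Delta_g)v=L_1w+L_2w$, where
\begin{equation*}
L_1=-\Delta_g-V,\qquad L_2=\partial_t+2\nabla W\cdot\nabla+\Delta_gW .
\end{equation*}
With $m=4\kappa p$, integration by parts in space and time gives
\begin{align*}
2(L_1w,L_2w)&=\iint4\Hess W(\nabla w,\nabla w)+(\partial_tV+2\nabla W\cdot\nabla V-\Delta_g^2W)w^2
-2\int\!\!\int_{\partial M}\partial_\nu W|\partial_\nu w|^2,\\
(L_1w,mw/t)&=\iint t^{-1}\big(m|\nabla w|^2-mVw^2-\tfrac12(\Delta_gm)w^2\big).
\end{align*}
Since $\psi''>0$, we have $4\Hess W\ge-(m/t)g$. So the gradient terms have a nonnegative sum. By lemma \ref{lem:weight},
\begin{align*}
t^3\big(\partial_tV+2\nabla W\cdot\nabla V-mV/t\big)&\ge-2E+2(1+Lp)E-mE-4\eta-2\eta m\\
&=2pE-4\eta-2\eta m.
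\end{align*}
This is at least $\min(pE)>0$ if $\eta$ is small. We also require $\eta<\psi(a')$. Finally,
\begin{equation*}
\|L_1w+L_2w\|^2\ge2(L_1w,L_2w)+(L_1w,mw/t)-\tfrac14\|mw/t\|^2,
\end{equation*}
and the remaining coefficients of $w^2$ are $O(t^{-2})$. This proves \eqref{eqn:carleman} for small $t_0$.

\smallskip\noindent\emph{Step 2: sliding the weight.}
Fix $\ell_1\in(\ell_0,\ell_2)$, and let $\chi_\sigma=\chi^0(\rho)\chi^1(\rho+\sigma)$. Here $\chi^0$ increases smoothly
from $0$ to $1$ on $[\delta/4,\delta/2]$, and $\chi^1$ decreases smoothly from $1$ to $0$ on $[\ell_1,\ell_2]$. Let
$(\mathrm P_\sigma)$ be the statement that, for some $C$ independent of the member,
\begin{equation*}
\int_{Ct_*\le t\le t_0/2}\int_Me^{2(\psi_\sigma-\eta)/t}\chi_\sigma^2u^2\le C .
\end{equation*}
The statement $(\mathrm P_{\ell_0})$ holds by subexponential growth, since $\psi_{\ell_0}\le0$.

Assume $(\mathrm P_\sigma)$. Put $t_1=Ct_*$, where $C$ is large enough for $(\mathrm P_\sigma)$, (i) and (ii). We show that
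\begin{equation}\label{eqn:gain}
\int_{12t_1\le t\le t_0/2}\int_Me^{2(\psi_\sigma-\eta/2)/t}\chi_\sigma^2u^2\le C'.
\end{equation}
We may suppose that $12t_1<t_0/2$. Apply \eqref{eqn:carleman} to $v=\theta(t)\chi_\sigma u$. Here $\theta$ is supported in
$[t_1,t_0)$, equals $1$ on $[2t_1,t_0/2]$, and satisfies $|\theta'|\le C/t$. The right side of \eqref{eqn:carleman} is
bounded uniformly in the family, for the following reasons.
\begin{itemize}
\item On $[t_1,2t_1]$ we have $\beta\ge4\eta/(3t)$, so the term with $\theta'$ is controlled by $(\mathrm P_\sigma)$.
For $t\ge t_0/2$ all quantities are bounded.
\item Where $\chi^0$ varies, use (i) and $\psi_\sigma\le\psi(0)<b^2/4$.
\item Where $\chi^1$ varies, use $\psi_\sigma\le\psi(\ell_1)<0$ and subexponential growth.
\item Since $\partial_\nu W=-t^{-1}p\,\partial_\nu\rho$, the boundary term either vanishes or is controlled by (ii) and $\psi(0)<b^2/4$.
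\end{itemize}
As $\beta\le\eta/(2t)$ for $t\ge12t_1$, we obtain \eqref{eqn:gain}.

Now let $\sigma'\in[0,\sigma]$ satisfy $\sigma-\sigma'\le\eta/(2\max p)$. Where $\rho+\sigma\le\ell_1$, we have
$\chi_{\sigma'}=\chi_\sigma$ and $\psi_{\sigma'}-\eta\le\psi_\sigma-\eta/2$, so \eqref{eqn:gain} applies. On the rest of $M_{\sigma'}$ we have
$\psi_{\sigma'}-\eta\le-\eta/2$, so subexponential growth applies. Hence $(\mathrm P_{\sigma'})$ holds, and after finitely
many steps we reach $(\mathrm P_0)$.

On $M\cap\{\delta/2\le\rho\le a'\}$ we have $\chi_0=1$ and $\psi_0-\eta\ge\psi(a')-\eta>0$. So $(\mathrm P_0)$ and (i) show
that the $L^2$ norm of $u$ over $[t,2t]\times(M\cap\hat B(z,a'))$ is negligible. Interpolation completes the proof.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:propagate}]
We first improve the rate of decay at the expense of the time interval. Let $H$ be $U$, $\nabla U$ or
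$\partial_\nu U$, and suppose that $H\lesssim e^{-c/t}$ on $[-\tau,\tau]\times O$. Let $0<b<b'<\tau$. Since
$\partial_tH=\partial_s^2H$, for $0<\vartheta<1$ we have
\begin{equation*}
H(t,s)=\int_{\mathbb R}G_{(1-\vartheta)t}(s-s')H(\vartheta t,s')\,\d s'.
\end{equation*}
For $|s|\le\tau-b'$ and $\vartheta t\ge Ct_*$, this is bounded by
$Ce^{-c/(\vartheta t)}+C_\varepsilon e^{\varepsilon/(\vartheta t)}e^{-b'^2/4t}$. Choosing first $\vartheta$ and then
$\varepsilon$ small gives
\begin{equation}\label{eqn:upgrade}
H\lesssim e^{-b^2/4t}\quad\mbox{on }[-\tau+b',\tau-b']\times O.
\end{equation}

Let $z\in M^\circ$, and let $d(x,z)$ be smaller than $\varrho(z)$, the injectivity radius and $d(z,\partial M)$. Apply
\eqref{eqn:upgrade} and lemma \ref{lem:local} with $d(x,z)<a<b<b'<\tau<\varrho(z)$, where $b'$ is close to $d(x,z)$.
This gives $\varrho(x)\ge\tau-b'$, and hence $\varrho(x)\ge\varrho(z)-d(x,z)$. The last inequality is trivial if
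$d(x,z)\ge\varrho(z)$. The distance between interior points is the infimum of the lengths of curves in $M^\circ$.
Subdividing such curves proves the inequality for all $x,z\in M^\circ$.

For $x\in\partial M$ and small $\delta>0$, let $x_\delta$ and $x_{-\delta}$ be the points of $\hat M$ at distance
$\delta$ from $x$ on the inner and the outer normal. After rescaling by $1/\delta$, the geometry near $x$ tends to that of
a half-space. So the distance $\rho$ from $x_\delta$ satisfies $\partial_\nu\rho>0$ on
$\partial M\cap\hat B(x_\delta,3\delta)$ for small $\delta$. Lemma \ref{lem:local} with center $x_\delta$ and
$(a,b,b')=(2\delta,3\delta,4\delta)$ gives $\varrho(x)\ge\varrho(x_\delta)-4\delta$. Letting $\delta\to0$ proves the
first inequality for all $x\in M$.

Finally let $z\in\partial M$ and $0<\tau<\varrho_\partial(z)$. For small $\delta$, apply lemma \ref{lem:local} with center
$z_{-\delta}$ and $(a,b,b')=(3\delta,4\delta,5\delta)$. Assumption (i) is void, since the center lies outside $M$, and (ii)
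follows from \eqref{eqn:upgrade}. We obtain $\varrho(z_\delta)\ge\tau-5\delta$. By the first inequality,
$\varrho(x)\ge\tau-6\delta-d(x,z)$ for all $x\in M$. Letting $\delta\to0$ and $\tau\to\varrho_\partial(z)$ proves the second.
\end{proof}

\end{document}
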